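\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}

\newtheorem{Teo}{Theorem}
\newtheorem{Lema}[Teo]{Lemma}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Quot}{Quot}
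\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}

\title{Singularities of generic stable rank 2 sheaves on $\mathbb{P}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We characterize the singularities of generic stable sheaves in the irreducible components of the Gieseker--Maruyama schemes $\cM(k)$ of rank 2 sheaves on $\PP$ with $c_1=0$, $c_2=k$, $c_3=0$. Every singularity of homological dimension 1 occurs, for all large $k$. In homological dimension 2 the only restriction is the evident one coming from Quot schemes of points. In particular, every reduced space curve over $\Qbar$ is, up to a projective transformation, the 1-dimensional singular locus of the general sheaf of some component. We also prove that every reduced space curve singularity is the only singularity of the generic curve in some component of the Hilbert scheme of integral curves in $\PP$.
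\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Denote by $\cM(k)$ the Gieseker--Maruyama scheme of semistable rank 2 sheaves on the complex projective space $\PP$ with $c_1=0$, $c_2=k$, $c_3=0$. For a torsion free sheaf $E$, let $\Sing(E)$ be the set of points at which $E$ is not locally free. This set has dimension at most 1, and the homological dimension $\hd(E)$ is at most 2.

Many irreducible components of $\cM(k)$ contain no locally free sheaves. They are usually described through the singularities of their general sheaves, and the following types are known:
\begin{enumerate}[(i)]
\item sheaves singular at finitely many points, or along a smooth complete intersection curve (Jardim, Markushevich and Tikhomirov \cite{JMT});
\item sheaves singular along a disjoint union of a line and points, which gave the first components with singularities of mixed dimension (Ivanov and Tikhomirov \cite{IT});
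\item sheaves singular along a disjoint union of points and a smooth rational or complete intersection curve (Ivanov \cite{I});
\item sheaves singular along a smooth curve of Mumford's family, which form a non-reduced component (Lavrov \cite{La}).
\end{enumerate}
Similar components for $c_1=-1$ appear in \cite{AJT,AJO}. For $c_1=-1$, $c_2=1$ the moduli schemes are identified in \cite{ABJR} with relative Quot schemes of points.

In this article we answer the question behind these examples: \emph{which singularities can the generic sheaf of a component have?}

A complex point of a scheme of finite type over a countable field $\kk\subset\CC$ is called \emph{generic over $\kk$} if it lies over the generic point of an irreducible component. We call a stable sheaf $E$ \emph{generic} if $[E]\in\cM(k)$ is generic over $\mathbb{Q}$. We use the same word for curves, with the Hilbert scheme in place of $\cM(k)$.

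There is one evident restriction. A torsion free sheaf $E$ has a unique \emph{hull} $F\supset E$ such that $\hd(F)\le1$ and $F/E$ has finite length $n$. It is the preimage in $E^{\vee\vee}$ of the maximal artinian subsheaf of $E^{\vee\vee}/E$. One can always move $E$ in the scheme $\Quot(F,n)$ of length $n$ quotients of $F$, so a generic sheaf has to be generic there too.

Our main result, Theorem \ref{main}, says that there is no other restriction.

\smallskip
\emph{Let $F$ be any torsion free rank 2 sheaf with $\hd(F)\le1$, let $G\subset F$ be the kernel of a generic quotient of length $n\ge0$, and let $\Sigma\subset\PP$ be a finite set. Then for all $k\gg0$ there is a generic sheaf in $\cM(k)$ which, after a projective transformation, is locally isomorphic to $G$ outside a finite set disjoint from $\Sigma\cup\Supp(F/G)$.}
\smallskip

Here the quotient is generic over a field of definition of $F$ and $\Sigma$. Already for $n=0$ this shows that every rank 2 reflexive singularity occurs on a generic sheaf. It also shows that the singular curve of a generic sheaf can be any space curve, with any transversal structure. The same method gives Theorem \ref{curves}: every reduced space curve singularity is the only singularity of some generic integral curve in $\PP$. All these curve singularities are locally smoothable, so the obstruction is global. Note that these results concern singularities of the objects, whereas Vakil's Murphy's law \cite{V} concerns singularities of moduli schemes.

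We do not control the finitely many exceptional points, and we give no bound for $k$. Nor do we enumerate the components of $\Quot(F,n)$, a problem which is open even for trivial $F$.

The components are obtained as follows. In Section \ref{sec2} we enlarge an arbitrary curve $Z$ to a curve $Y$, all of whose one-parameter deformations leave $Z$ fixed. To do this we encode $Z$ in a configuration of lines and planes. The incidences are held in place by double plane curves, which stay double because their genus is very negative. In Section \ref{sec3} we transfer this property to stable sheaves by the Serre construction. The two theorems are deduced in Sections \ref{sec4} and \ref{sec5}. In contrast to \cite{IT}, no tangent spaces are computed.

Several ingredients are classical. Encoding equations by incidences goes back to von Staudt, and underlies \cite{Mn} and \cite{V}. We use Ferrand's double structures \cite{Fe} and, locally, the basic double links of \cite{LR}. Components of Hilbert schemes formed by non-reduced curves are studied in \cite{MDP,Dan}. For the Serre construction and its behaviour under deformation see \cite{H,K}. Lowering $c_3$ by elementary transformations at points is taken from \cite{JMT}.

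Throughout, a \emph{curve} is a locally Cohen--Macaulay scheme of pure dimension 1. By $R$ we denote a complete discrete valuation ring with residue field $\CC$, uniformizer $\tau$ and fraction field $K$. We do \emph{not} fix a $\CC$-algebra structure on $R$. A \emph{deformation} of a sheaf or subscheme is an $R$-flat one on $\PP_R$ with the given special fibre. Special and generic fibres carry the subscripts $0$ and $K$.

An \emph{adjustment} consists of a ring homomorphism $\rho:\CC\to R$ which is a section of $R\to\CC$, and a change of coordinates $g\in GL_4(R)$ with $g\equiv1 \pmod\tau$. After an adjustment, $X_R$ denotes the base change of a complex object $X$ by $\rho$.

We use two standard facts. The points at which two coherent sheaves have isomorphic stalks form an open set. If $\mathcal{A},\mathcal{B}$ are deformations of sheaves $A,B$, then by Nakayama's lemma
\begin{equation}\label{lift}
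\Ext^{i+1}(A,B)=0\quad\Longrightarrow\quad \Ext^i(\mathcal{A},\mathcal{B})\to\Ext^i(A,B)\ \text{ is surjective.}
\end{equation}

\section{Some properties of space curves with double components}\label{sec2}

Fix a nonempty curve $Z\subset\PP$, a finite set $\Sigma\subset\PP$ and an integer $n\ge0$. Put $N=h^0(\cO_Z)+n$. We construct a curve $Y\supset Z$ in five steps.

\smallskip
1) \emph{The curve $\Gamma$.} For $d\gg0$ take general forms $f_1,\dots,f_r\in H^0(\cI_Z(d))$ generating $\cI_Z$. The surfaces $\{f_i=0\}$ are smooth outside $Z$, and no two have a common component. Take general forms $z_1,\dots,z_r$ of degree $d+N$. Then $\{z_i=0\}$ misses $\Sigma$ and meets $Z$ in a finite set. The curves $\Gamma_i=\{f_i=z_i=0\}$ are reduced, smooth outside $Z$ and pairwise disjoint. Set $\Gamma=\bigsqcup\Gamma_i$ and $d_1=\deg(Z\cup\Gamma)$.

\smallskip
2) \emph{The set of lines $\cL$.} Let $\mathrm{Ch}(\Gamma)\subset\mathrm{Gr}(2,4)$ be the set of lines meeting $\Gamma$. Choose general lines in its components, one after another, until the resulting finite set $\cL$ has the property
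\begin{equation}\label{chow}
\text{a form of degree $\le d_1$ on $\mathrm{Gr}(2,4)$ vanishing on $\cL$ vanishes on $\mathrm{Ch}(\Gamma)$.}
\end{equation}
These lines are pairwise disjoint and miss $Z\cup\Sigma$. Each meets $\Gamma$ at one point, which is a node of the union.

\smallskip
3) \emph{The sets of planes $\cP_0\subset\cP_1$.} Let $\cP_0$ consist of two general planes through each line of $\cL$. In general coordinates $x_0,\dots,x_3$ these planes have equations
\begin{equation}\label{plane}
x_0-ax_1-bx_2-cx_3 .
\end{equation}
Let $B_0\subset\CC$ be the set of all their coefficients $a,b,c$. The ring $\mathbb{Z}[B_0]$ is defined by finitely many relations $P=Q$, where $P,Q$ are polynomials with nonnegative integer coefficients. Let $B\subset\CC$ be a finite set containing $0$, $1$, $B_0$, and all partial products and sums which arise in evaluating these polynomials at $B_0$.

Let $\cP_1$ consist of $\cP_0$, the planes $x_0-ax_1-bx_2$ and $x_0-ax_1-cx_3$ for each plane (\ref{plane}) of $\cP_0$, and the planes
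$$
x_i-ax_j\quad(i\ne j),\qquad x_0-x_1-ax_2,\qquad a\in B.
$$
No plane of $\cP_0$ contains a component of $Z\cup\Gamma$. Since the coordinates are general, every other plane of $\cP_1$ contains a line missing $Z\cup\Gamma$, so it contains no such component either.

\smallskip
4) \emph{The curve $\Lambda$ and the set of planes $\cP$.} Consider in turn all triples of distinct planes $\Pi_1,\Pi_2,\Pi_3\in\cP_1$ through a common line $m\notin\cL$. For each triple choose two general points of $m$. Through each of these two points draw a \emph{tripod}, by which we mean three general lines $l_i\subset\Pi_i$, $i=1,2,3$.

The lines of a tripod are not coplanar, and they miss $Z\cup\Gamma\cup\Sigma$. Each of its three \emph{faces} $\langle l_i,l_j\rangle$ is a general plane through the vertex, so it contains no component of $Z\cup\Gamma$.

Let $\Lambda$ be the union of the lines of $\cL$ and of all tripods. Its singular points are nodes and vertices of tripods. Let $\cP$ consist of $\cP_1$ and all faces. Every line of $\Lambda$ lies in at least two planes of $\cP$. Set $d_2=\deg(Z\cup\Gamma\cup\Lambda)$.

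\smallskip
5) \emph{The double curves.} In each $\Pi\in\cP$ choose a general smooth curve $D_\Pi$ of degree greater than $d_2$. These curves are pairwise disjoint. They miss $Z\cup\Gamma\cup\Sigma$ and the singular points of $\Lambda$. The curve $D_\Pi$ meets only those lines of $\Lambda$ which lie in $\Pi$, and it meets them transversally. Set
$$
X=Z\cup\Gamma\cup\Lambda\cup\textstyle\bigcup_\Pi D_\Pi .
$$
Near $D_\Pi$ the curve $X$ is a nodal plane curve $\{h=w=0\}$, where $h$ is the equation of $\Pi$. Choose $e\gg0$ such that for all $\Pi$
\begin{equation}\label{e}
h^1(\cO_{D_\Pi}(e-1))=0,\qquad h^0(\cO_{D_\Pi}(e-1))>h^1(\cO_X(-1)).
\end{equation}
General forms $\alpha,\beta$ of degrees $e+1$ and $e+\deg w$ define an epimorphism $\cI_X\to\cO_{D_\Pi}(e)$ by $h\mapsto\alpha$, $w\mapsto\beta$. The intersection of the kernels is the ideal of a curve $Y$, which satisfies the exact triple
\begin{equation}\label{Y}
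0\longrightarrow\textstyle\bigoplus_\Pi\cO_{D_\Pi}(e)\longrightarrow\cO_Y\longrightarrow\cO_X\longrightarrow0 .
\end{equation}
The surface $\beta h=\alpha w$ is smooth along $D_\Pi$. Near $D_\Pi$ the curve $Y$ is the divisor $X+D_\Pi$ on this surface.

\smallskip
Write $Z'=\Gamma\cup\Lambda\cup\bigcup D_\Pi$. Then $Z'\cap\Sigma=\emptyset$, the set $Z\cap Z'=Z\cap\Gamma$ is finite, and $Y=Z$ outside $Z'$.

We call an $R$-flat closed subscheme $\cY\subset\PP_R$ \emph{admissible} if $Y\subset\cY_0$ and $\cI_Y/\cI_{\cY_0}$ has length at most $n$ and support in $\Sigma$. Irreducible components of $\cY$ are given the reduced structure.

\begin{Lema}\label{persist}
Let $\cY$ be admissible.
\begin{enumerate}[(i)]
\item Each irreducible component of $Z'$ lies in exactly one irreducible component of $\cY$.
\item Let $p\in Z'\setminus Z$ be a point near which $Y$ lies on a smooth surface. Then any two distinct components of $\cY$ through $p$ meet at a point of $\PP_K$ specializing to $p$.
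\item The component $\cD_\Pi$ containing $D_\Pi$ is a deformation of $D_\Pi$. It lies in a plane $\widetilde\Pi\subset\PP_R$ lifting $\Pi$.
\item The component $\tilde l$ containing a line $l\subset\Lambda$ is a line over $R$. If $l\subset\Pi\in\cP$, then $\tilde l\subset\widetilde\Pi$.
\end{enumerate}
\end{Lema}

\begin{proof}
At the closed points of $Y\setminus\Sigma$ the scheme $\cY$ is Cohen--Macaulay of dimension 2. At the generic point of a component of $\Gamma\cup\Lambda$ its local ring is a discrete valuation ring. This proves (i) for these components.

Now consider $D_\Pi$. The cokernel of $H^0(\cO_\cY(-1))\to H^0(\cO_{\cY_0}(-1))$ is the kernel of $\tau$ on $H^1(\cO_\cY(-1))$. Its dimension is therefore at most $h^1(\cO_{\cY_0}(-1))$, which equals $h^1(\cO_X(-1))$ by (\ref{e}) and (\ref{Y}). By (\ref{e}), some nonzero section of $\cO_{D_\Pi}(e-1)\subset\cO_{\cY_0}(-1)$ lifts to a section $\sigma$ of $\cO_\cY(-1)$.

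On an integral projective curve $\cO(-1)$ has no sections, so $\sigma$ vanishes on every 2-dimensional component of $\cY$. Thus $\sigma$ is a nonzero nilpotent at the generic point $\eta$ of $D_\Pi$. The ring $\cO_{\cY,\eta}$ is Cohen--Macaulay of dimension 1, and its quotient by $\tau$ has length 2. Being non-reduced, it has exactly one minimal prime, of multiplicity 2. This proves (i).

Let $p$ be as in (ii). Lifting the equation of the smooth surface to the ideal of $\cY$, we see that near $p$ the scheme $\cY$ is a Cartier divisor on a regular 3-dimensional scheme. Its components are Cartier divisors too, so two of them meet in dimension 1 at $p$. By (i) the intersection contains no curve of the special fibre through $p$. This proves (ii).

At a point of $D_\Pi$ we have $2\cD_\Pi\le\cY$ as divisors. The only multiple component of $Y$ at this point is $2D_\Pi$. Hence the special fibre of $\cD_\Pi$ coincides with $D_\Pi$ near $D_\Pi$. This fibre is connected, because $\cD_\Pi$ is irreducible and $R$ is complete, so it equals $D_\Pi$. Since $H^1(\cI_{D_\Pi}(1))=0$, the equation of $\Pi$ lifts to the ideal of $\cD_\Pi$. This proves (iii).

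Let $l\subset\Pi$. The special fibre of $\tilde l$ contains none of the curves $D_{\Pi'}$, so $\deg\tilde l_K\le d_2$. Apply (ii) at the points of $l\cap D_\Pi$. We find that the integral curve $\tilde l_K$ meets $\widetilde\Pi_K$ in more than $d_2$ points. So $\tilde l\subset\widetilde\Pi$ by B\'ezout's theorem. As $l$ lies in two planes of $\cP$, the scheme $\tilde l$ is a line.
\end{proof}

\begin{Lema}\label{staudt}
If $\cY$ is admissible, then $\Gamma_R\subset\cY$ after an adjustment.
\end{Lema}

\begin{proof}
We first show that $\Pi\mapsto\widetilde\Pi$ preserves pencils in $\cP_1$. Let $\Pi_1,\Pi_2,\Pi_3\in\cP_1$ be distinct planes through a line $m$. If $m\in\cL$, the three lifted planes contain $\tilde m$. Otherwise consider one of the two tripods of this triple. Its three lifted faces meet in an $R$-point. By Lemma \ref{persist}(iv) this point lies on each $\tilde l_i$, and hence on each $\widetilde\Pi_i$. The two tripods give two disjoint $R$-points, so again the $\widetilde\Pi_i$ contain a common line over $R$.

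We write $\langle u,v\rangle$ for the pencil spanned by linear forms $u,v$. Lift the coordinates to $R$ so that the lifts of the planes $x_i$ and $x_i-x_0$ keep these equations. This is possible because $x_i-x_0\in\langle x_i,x_0\rangle$. For $a\in B$ the plane $x_i-ax_j$ then lifts to $x_i-\rho_{ij}(a)x_j$, where $\rho_{ij}(a)\in R$ reduces to $a$. We have $\rho_{ij}(0)=0$ and $\rho_{i0}(1)=\rho_{0i}(1)=1$.

For distinct $i,j,k$ we have $x_i-abx_k\in\langle x_i-ax_j,\,x_j-bx_k\rangle$. Therefore
$$
\rho_{ik}(ab)=\rho_{ij}(a)\rho_{jk}(b)\qquad\text{whenever } a,b,ab\in B .
$$
Taking $j=0$ and $a=b=1$ gives $\rho_{ik}(1)=1$ for all $i\ne k$. Taking $a=1$ or $b=1$ then shows that all the $\rho_{ij}$ are equal to one multiplicative map $\rho:B\to R$.

Whenever the plane $x_0-ax_1-bx_2$ is listed in $\cP_1$, it lifts to $x_0-\rho(a)x_1-\rho(b)x_2$, because it lies in both $\langle x_0-ax_1,x_2\rangle$ and $\langle x_0-bx_2,x_1\rangle$. This applies to $x_0-x_1-ax_2$, which lies in $\langle x_0-(a+b)x_2,\,x_1-bx_2\rangle$. Hence
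$$
\rho(a+b)=\rho(a)+\rho(b)\qquad\text{whenever } a,b,a+b\in B .
$$
The planes $x_0-ax_1-cx_3$ lift in the same way. A plane (\ref{plane}) of $\cP_0$ lies in $\langle x_0-ax_1-bx_2,x_3\rangle$ and in $\langle x_0-ax_1-cx_3,x_2\rangle$. So it lifts to $x_0-\rho(a)x_1-\rho(b)x_2-\rho(c)x_3$.

By the choice of $B$, the map $\rho|_{B_0}$ extends to a ring homomorphism $\mathbb{Z}[B_0]\to R$ lifting the inclusion in $\CC$. This homomorphism sends nonzero elements to units, so it extends to $\mathbb{Q}(B_0)$. By lifting a transcendence basis and applying Hensel's lemma, we extend it to a section $\rho:\CC\to R$. We have found an adjustment after which $\widetilde\Pi=\Pi_R$ for all $\Pi\in\cP_0$. Consequently $\tilde l=l_R$ for all $l\in\cL$.

Let $\mathcal{A}$ be the union of the 2-dimensional components of $\cY$ other than the $\cD_\Pi$ and the $\tilde l$, $l\subset\Lambda$. Then $\deg\mathcal{A}_K\le d_1$. For $l\in\cL$, Lemma \ref{persist}(ii) at the node $l\cap\Gamma$ shows that $\mathcal{A}_K$ meets $l_K$. Property (\ref{chow}) is a statement of linear algebra, so it survives extension of the base field. Hence the Chow form of $\mathcal{A}_K$ vanishes on $\mathrm{Ch}(\Gamma)_K$. Thus, over $\overline K$, every line through a point of $\Gamma_K$ meets $\mathcal{A}_K$. This forces $\Gamma_K\subset\mathcal{A}_K$, and so $\Gamma_R\subset\cY$.
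\end{proof}

\begin{Teo}\label{rigid}
Let $\cY$ be admissible. After an adjustment, $\cY$ contains a deformation $\cY^\flat$ of $Y$ which coincides with $Z_R$ near every point of $\PP\setminus Z'$. The support of $\cI_{\cY^\flat}/\cI_\cY$ is finite over $R$.
\end{Teo}

\begin{proof}
Make the adjustment of Lemma \ref{staudt}. Let $\cZ\subset\cY$ be the schematic closure of the complement of $\Gamma_R\cup\bigcup\tilde l\cup\bigcup\cD_\Pi$. It is flat over $R$, and it equals $\cY$ near $\PP\setminus Z'$. By Lemma \ref{persist} it misses $Z'\setminus Z$.

Let $q\in Z\cap\Gamma_i$. Near $q$ we have $\cI_Y=(f_i)+z_i\cI_Z$. So the $R$-flat sheaf $\cI_{\Gamma_R}/\cI_\cY$ has special fibre isomorphic to $\cO_Z$, generated by $z_i$. By Nakayama's lemma it is generated by $z_i$ near $q$. This has two consequences. First, $f_i\in\cI_\cY+(z_i)$, so $\Gamma_R$ is cut out on $\cY$ by $z_i$. Second, the ideal $(\cI_\cY:z_i)$ defines a flat deformation of $Z$ near $q$. On this deformation $z_i$ is not a zero divisor, so it is $\cZ$.

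We conclude that $\cZ_0\supset Z$, with $\cI_Z/\cI_{\cZ_0}$ of length at most $n$ and supported in $\Sigma$. By semicontinuity,
\begin{equation}\label{h0}
h^0(\cO_{\cZ_K})\le N .
\end{equation}
The form $z_i$ vanishes on $\cZ_0$ only at the points $q$ just considered. Hence on $\cZ$ we have $f_i=z_i\sigma_i$ with $\sigma_i\in H^0(\cO_\cZ(-N))$.

Suppose that the support of $\sigma_i$ on $\cZ_K$ contains a curve. The products of $\sigma_i$ with the forms of degree $N$ then span a space of dimension at least $N+1$, contrary to (\ref{h0}). So every $f_i$ vanishes on $\cZ_K$ outside a finite set. The maximal Cohen--Macaulay subcurve of $\cZ_K$ is therefore contained in $Z_K$. It has the same degree, so it equals $Z_K$. Thus $Z_R\subset\cZ$.

The kernel of $\cO_\cZ\to\cO_{Z_R}$ is $R$-flat, and its special fibre is supported in $\Sigma$. So its support is finite over $R$ and lies in the open set where $\cZ=\cY$. It is therefore an ideal of $\cO_\cY$, and it defines the required subscheme $\cY^\flat$.
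\end{proof}

\section{Deformations of sheaves with prescribed stalks}\label{sec3}

The first lemma recovers a module from its quotient by a section which vanishes to high enough order.

\begin{Lema}\label{local}
Let $(A,\mm)$ be a noetherian local ring, and let $M$ be a finitely generated module of projective dimension at most 1. Let $\mathfrak a$ be the annihilator of $\Ext^1(M,A)$. Let $s\in\mm\mathfrak aM$ have zero annihilator, and put $I=M/As$. Then there is a nonzero homomorphism $u:\Ext^1(I,A)\to A/\mm$ such that every extension $\xi$ with $u(\xi)\ne0$ has middle term isomorphic to $M$.
\end{Lema}

\begin{proof}
Write $M=\coker\Psi$, with $\Psi:A^a\to A^b$ injective. Lift $s$ to a column $c=\sum h_ic_i$, where $h_i\in\mathfrak a$ and $c_i\in\mm A^b$. The matrix $(\Psi\,|\,c)$ gives a free resolution of $I$. A class $\xi$ is represented by a row $(\lambda,\mu)\in A^a\oplus A$. Since $c\in\mm A^b$, the value $u(\xi)=\mu\bmod\mm$ is well defined.

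If $\mu$ is a unit, the middle term of $\xi$ is $\coker(\Psi-\mu^{-1}c\lambda)$. As $h_i$ kills $\Ext^1(M,A)$, there are rows $\beta_i$ with $h_i\lambda=\beta_i\Psi$. Hence
$$
\Psi-\mu^{-1}c\lambda=\Bigl(1-\mu^{-1}\sum c_i\beta_i\Bigr)\Psi ,
$$
and the first factor is invertible because it is congruent to $1$ modulo $\mm$.
\end{proof}

For the rest of this section fix a torsion free rank 2 sheaf $F$ with $\hd(F)\le1$, a finite set $\Sigma$, and a subsheaf $G\subset F$ such that $F/G$ has length $n$ and support in $\Sigma$. We consider the following property of a torsion free rank 2 sheaf $E$.

\begin{enumerate}
\item[(P)] For every deformation $\cE$ of $E$ there are an adjustment, a deformation $F_R\to F_R/\cG$ of the quotient $F\to F/G$, and a closed subset $\cW\subset\PP_R$, finite over $R$ and disjoint from $\Sigma$, such that $\cE$ and $\cG$ are locally isomorphic outside $\cW$.
\end{enumerate}
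By properness, $\cW$ exists as soon as $\cE_x\simeq\cG_x$ for all $x\in\Sigma$ and for all but finitely many other closed points $x\in\PP$.

We first construct an unstable sheaf with this property. Let $\mathfrak a$ be the annihilator of $\mathcal{E}xt^1(F,\cO)$, and let $s$ be a general section of a high twist of $\mathfrak a^2F$. Outside $\Sing(F)$ it vanishes on a smooth curve. Its cokernel has homological dimension at most 1 and is locally free in codimension 1, so it is torsion free. Thus it is a twist of $\cI_Z$ for a nonempty curve $Z\supset\Sing(F)$. Lemma \ref{local} applies at each point $x\in Z$ and gives a homomorphism $u_x$.

Let $Y$ be the curve constructed in Section \ref{sec2} from $(Z,\Sigma,n)$. Choose an even integer $t>2n$ such that $H^1(\cI_Y(n-t))=0$ and $\omega_Y(t+4)$ is globally generated. A general class
$$
\xi\in\Ext^1(\cI_Y,\cO(t))\simeq H^0(\omega_Y(t+4))
$$
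defines an exact triple
\begin{equation}\label{Fprime}
0\longrightarrow\cO(t)\longrightarrow F'\longrightarrow\cI_Y\longrightarrow0 ,
\end{equation}
in which $F'$ is torsion free and $\hd(F')\le1$.

Since $\xi$ is general, $u_x(\xi)\ne0$ at every $x\in\Sigma\cap Z$, and at a chosen point $x\notin Z'$ of each component of $Z$. Also $\xi$ generates $\omega_Y$ at the generic points of $Z'$, so $F'$ is locally free there. By Lemma \ref{local} we have $F'_x\simeq F_x$ for $x\in\Sigma\cap Z$, and at the other points of $\Sigma$ both stalks are free. Fix such isomorphisms for all $x\in\Sigma$. Let $G'\subset F'$ be the subsheaf of colength $n$ which corresponds to $G\subset F$ under them.

\begin{Lema}\label{unstable}
The sheaf $G'$ has property {\rm(P)}.
\end{Lema}

\begin{proof}
Let $\cE$ be a deformation of $G'$.

1) \emph{The destabilizing subsheaf deforms.} By (\ref{Fprime}),
$$
h^0(G'(n-t))-h^1(G'(n-t))=\tbinom{n+3}{3}-n .
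$$
The difference $h^0-h^1$ does not decrease under generization. Hence
\begin{equation}\label{count}
h^0(\cE_K(n-t))\ge\tbinom{n+3}{3}-n>\tbinom{n+2}{3}.
\end{equation}
Let $\cN\subset\cE$ be the saturation of the image of $H^0(\cE(n-t))\otimes\cO(t-n)$. It has rank 1, because $\det(\cE(n-t))=\cO(2n-t)$ has no sections. So $\cN=\cI_{\mathcal V}(a)$ with $\mathcal V$ of codimension at least 2, and $a\ge t$ by (\ref{count}).

The sheaf $\cE/\cN$ is $R$-flat, so $\cN_0$ embeds in $G'$. Having positive degree, it lies in $\cO(t)$, and therefore $a=t$. By (\ref{count}), the scheme $\mathcal V_K$ imposes at most $n$ conditions on forms of degree $n$, so it is finite. Hence $\cN_0$ has finite colength in $\cO(t)$. It follows that $\mathcal V$, which is the set where $\cN$ is not locally free, is finite over $R$.

2) \emph{The quotient gives an admissible family.} We have $\cE/\cN=\cI_{\cY'}$ with $\cY'$ of codimension at least 2. The special fibre $G'/\cN_0$ has artinian torsion. Modulo this torsion it is the image $J$ of $G'$ in $\cI_Y$, and $\cI_Y/J$ has length at most $n$ and support in $\Sigma$.

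The induced map $G'/\cN_0\to\cO$ is nonzero, so it has image $J$ and artinian kernel. This means that $\cY'_0$ has ideal $J$ and that the $R$-torsion of $\cO_{\cY'}$ has finite support. Dividing by this torsion gives an $R$-flat scheme $\cY$. Its special fibre lies in $\cY'_0$ and agrees with it outside a finite set, so it contains $Y$. Thus $\cY$ is admissible. We make the adjustment of Theorem \ref{rigid} and obtain $\cY^\flat\subset\cY'$.

3) \emph{The hull deforms.} The push-out of $\cE$ along $\cN\subset\cO(t)$ is an extension of $\cI_{\cY'}$ by $\cO(t)$. The sheaf $\cI_{\cY^\flat}/\cI_{\cY'}$ is supported in codimension at least 3 on the regular scheme $\PP_R$. Therefore $\Ext^1(\cI_{\cY^\flat},\cO(t))\simeq\Ext^1(\cI_{\cY'},\cO(t))$. We obtain an exact triple
\begin{equation}\label{bigF}
0\longrightarrow\cO(t)\longrightarrow\cF\longrightarrow\cI_{\cY^\flat}\longrightarrow0
\end{equation}
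and an embedding $\cE\subset\cF$ whose cokernel has support finite over $R$.

The map $G'\to\cF_0$ is an isomorphism outside a finite set. So it is injective, and $\cF/\cE$ is $R$-flat. As $\hd(\cF_0)\le1$, the sheaf $\cF_0$ is the hull $F'$ of $G'$. This identification preserves the subsheaf $\cO(t)$, and the automorphisms of $\cO(t)$ and $\cI_Y$ are scalars. Hence the class of (\ref{bigF}) reduces to a nonzero multiple of $\xi$.

4) \emph{Comparison of stalks.} Let $x\in Z\setminus Z'$ satisfy $u_x(\xi)\neq0$. Near $x$ we have $\cY^\flat=Z_R$. Apply Lemma \ref{local} to $(F_R)_x$ and $s_R$, using the base change of the matrices which define $u_x$. It gives $\cF_x\simeq(F_R)_x$. Both sheaves are free at the points of $\PP\setminus Y$ and at the generic points of $Z'$. So their stalks are isomorphic on $\Sigma$ and at all but finitely many points of $\PP$.

For $x\in\Sigma$, compose the isomorphism with the base change of an automorphism of $F_x$, so that it reduces to the fixed isomorphism $F'_x\simeq F_x$. The sheaf $\cF/\cE$ is the direct sum of its stalks at the points of $\Sigma$. Transporting it by these isomorphisms gives a deformation $F_R\to F_R/\cG$ of $F\to F/G$, which satisfies (P).
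\end{proof}

\begin{Lema}\label{stable}
For every $k\gg0$ there is a $\mu$-stable sheaf $[E]\in\cM(k)$ with property {\rm(P)}.
\end{Lema}

\begin{proof}
1) \emph{A stable sheaf.} Fix $m>0$ such that $G'(j)$ is globally generated and has no higher cohomology for $j\ge m-4$. For integers $m_1,\dots,m_8>m$ put
$$
H=G'\oplus8\cO(-m),\qquad V=\textstyle\bigoplus_i\cO(-m_i).
$$
A general morphism gives an exact triple
\begin{equation}\label{E1}
0\longrightarrow V\longrightarrow H\longrightarrow E_1\longrightarrow0 .
\end{equation}
The determinant of the component $V\to8\cO(-m)$ defines a surface $S$ which misses $\Sigma$ and meets $\Sing(G')$ in a finite set. Outside $S$ we have $E_1\simeq G'$. By Bertini's theorem, $V\to H$ degenerates at only finitely many points outside $\Sing(G')$. So along $S$ the sheaf $E_1$ has homological dimension at most 1 and finitely many singular points. Hence $E_1$ is torsion free.

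In the same way $H^{\vee\vee}/V$ has homological dimension at most 1 and finitely many singular points. So it is reflexive and equals $E_1^{\vee\vee}$. By (\ref{Fprime}) we get $H^0(E_1^{\vee\vee}(-a))=0$ for $a>t$. Thus $E_1$ is $\mu$-stable as soon as $c_1(E_1)>2t$.

We check (P). By Serre duality $\Ext^2(H,V)=0$, and so $\Ext^2(E_1,V)=0$. By (\ref{lift}), any deformation $\cE_1$ of $E_1$ is the quotient by $V_R$ of a deformation $\mathcal H$ of $H$. Moreover
$$
\Ext^1(\cO(-m),H)=\Ext^1(H,\cO(-m))=0 ,
$$
so the inclusion of $8\cO(-m)$ and the projection onto it both lift. Hence $\mathcal H=\cE'\oplus8\cO(-m)$, where $\cE'$ is a deformation of $G'$. The sheaves $\cE_1$ and $\cE'$ have isomorphic stalks on $\PP\setminus S$, and both are free at all but finitely many points of $S$. By Lemma \ref{unstable}, the sheaf $E_1$ has property (P), and so do its twists.

2) \emph{Chern classes.} Take for the $m_i$ the numbers $l\pm u_1,\dots,l\pm u_4$. Then $c_1(E_1)=2c$, where $c=t/2+4(l-m)$. The sheaf $E_2=E_1(-c)$ has $c_1=0$ and
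$$
c_2(E_2)=c^2-\ch_2(E_1)=P(l)+u_1^2+\dots+u_4^2,\qquad P(l)=c^2+4l^2-\ch_2(H).
$$
Here $P(l)=20l^2+O(l)$ is a quadratic polynomial with integer values. Given $k\gg0$, let $l$ be maximal with $P(l)\le k$. Then $k-P(l)=O(l)$. By the four squares theorem we can arrange $c_2(E_2)=k$ with $u_j=O(\sqrt l)$. In particular $m_i>m$ and $c>t$. Finally,
$$
c_3(E_2)=2\ch_3(H(-c))-2\ch_3(V(-c))=120\,l^3+O(l^2)
$$
is positive, and it is even by Riemann--Roch.

3) \emph{Lowering $c_3$.} Choose $c_3(E_2)/2$ distinct points $q_j\notin\Sigma\cup\Sing(E_2)$. Let $E$ be the kernel of an epimorphism $E_2\to\bigoplus\cO_{q_j}$. It is $\mu$-stable, and $[E]\in\cM(k)$.

Let $\cE$ be a deformation of $E$, let $q=q_j$, and put $A=\cO_{\PP_R,q}$. The Koszul resolution of $E_q\simeq\mm_q\oplus\cO_{\PP,q}$ lifts to a resolution
$$
0\longrightarrow A\overset{y}{\longrightarrow}A^3\overset{\delta}{\longrightarrow}A^4\longrightarrow\cE_q\longrightarrow0 .
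$$
The entries of $y$ form a regular sequence, which generates the ideal $I$ of an $R$-point. Since $\delta y=0$, we have $\delta=\theta\kappa$, where $\kappa:A^3\to A^3$ is the Koszul map of $y$. Comparison with the special fibre shows that $\theta:A^3\to A^4$ is split injective. So $\cE_q\simeq I\oplus A$.

Replacing $\cE$ by its double dual along these $R$-points gives a deformation of $E_2$. Hence $E$ inherits (P) from $E_2$.
\end{proof}

\section{Components of $\cM(k)$ formed by sheaves with prescribed singularities}\label{sec4}

\begin{Teo}\label{main}
Let $\kk\subset\CC$ be a countable algebraically closed field. Let $F$ be a torsion free rank 2 sheaf on $\PP$ with $\hd(F)\le1$, and let $\Sigma\subset\PP$ be a finite set, both defined over $\kk$. Let $G\subset F$ be the kernel of a point of $\Quot(F,n)$, $n\ge0$, which is generic over $\kk$.
\begin{enumerate}[(i)]
\item For every $k\gg0$ there is a $\mu$-stable generic sheaf $[E]\in\cM(k)$ with the following property. For some $g\in PGL_4(\CC)$, the sheaves $g^*E$ and $G$ are locally isomorphic outside a finite set disjoint from $\Sigma\cup\Supp(F/G)$.
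\item If $\kk=\Qbar$ and $n=0$, this property holds for all sheaves in a dense open subset of an irreducible component of $\cM(k)$.
\item Conversely, every generic stable sheaf in any $\cM(k)$ is isomorphic to such a sheaf $G$, for suitable $\kk$, $F$ and $n$.
\end{enumerate}
Thus, up to linear changes of coordinates, the stalks of generic stable sheaves are exactly the stalks of the sheaves $G$.
\end{Teo}

\begin{proof}
(i) Apply Lemma \ref{stable} with the set $\Sigma'=\Sigma\cup\Supp(F/G)$. Join the resulting point of $\cM(k)$ by an integral curve to a generic sheaf of a component containing it. Normalize this curve and complete it at a point over the first sheaf. A universal sheaf exists \'etale locally on the stable locus \cite[Ch.~4]{HL}. So we obtain a deformation $\cE$ over $R=\CC[[\tau]]$ such that $\cE_K$ lies over the generic point of a component of $\cM(k)_{\mathbb Q}$. The sheaf $\cE_K$ is geometrically $\mu$-stable, since this condition is open.

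Property (P) provides $\rho$, $g$, $\cG$ and $\cW$. Regard $R$ as a $\kk$-algebra through $\rho$. Then $\cG$ defines a $\kk$-morphism from $\mathrm{Spec}\,R$ to the $\kk$-scheme $\Quot(F,n)$. It sends the closed point to the generic point $\eta$ of a component, so it factors through $\mathrm{Spec}\,\kk(\eta)$.

Both $G$ and $\Sigma'$ are defined over the subfield $\kk(\eta)\subset\CC$. We have just seen that $\cG$ is the base change of $G$ by an embedding $\kk(\eta)\to R$ which lifts this inclusion. The base change of $\Sigma'$ is disjoint from $\cW$, because the special fibres are disjoint.

The sheaf $\cE_K$, the matrix $g$, the set $\cW_K$ and the local isomorphisms are defined over a subfield $K_1\subset K$ finitely generated over $\kk(\eta)$. The inclusion of the countable field $\kk(\eta)$ in $\CC$ extends to an embedding $K_1\to\CC$. Base change by this embedding turns $\cE_K$ into a generic sheaf $E$ and $\cG_K$ into $G$. This proves (i).

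(ii) The sheaf $E$, the transformation $g$, the finite set and the local isomorphisms spread out over a finitely generated $\Qbar$-subalgebra $A\subset\CC$. After localizing $A$, every complex point of $\mathrm{Spec}\,A$ gives a $\mu$-stable sheaf with the property in (i). Since $E$ is generic, $\mathrm{Spec}\,A$ dominates a component of $\cM(k)$. Its image therefore contains a dense open subset of that component.

(iii) Let $E$ be a generic stable sheaf with hull $F$, and let $E\subset F$ be defined over a countable algebraically closed field $\kk$. Take a component of $\Quot(F,n)$ containing $F/E$, and a point $F/G$ of it which is generic over $\kk$. Then $G$ is stable, and its image in $\cM(k)_{\mathbb Q}$ specializes to the image of $E$. As $E$ is generic, the two images coincide. So $E\simeq\sigma(G)$ for an automorphism $\sigma$ of $\CC$, and $\sigma(G)\subset\sigma(F)$ is generic over $\sigma(\kk)$.
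\end{proof}

We note three special cases.

\begin{enumerate}[(a)]
\item Every finitely generated torsion free $\cO_{\PP,x}$-module of rank 2 and projective dimension at most 1 is a stalk of a generic sheaf, up to a linear change of coordinates. To see this, extend it to a torsion free sheaf, take the hull as $F$, and put $\Sigma=\{x\}$.

\item Let $C\subset\PP$ be a reduced curve over $\Qbar$, and take $F=\cI_C\oplus\cO$. For $k\gg0$ there is a component of $\cM(k)$ such that the 1-dimensional part of the singular locus of its general sheaf is projectively equivalent to $C$. Taking for $C$ smooth plane cubics, we see that $\mathrm{Gal}(\Qbar/\mathbb{Q})$ acts faithfully on the set of irreducible components of $\bigsqcup_k\cM(k)$.

\item Let $F=\cI_l^2\oplus\cO$ for a line $l$. The part of $\Quot(F,1)=\mathbb{P}(F)$ over $l$ is irreducible of dimension 4, and so is its complement. Hence the part over $l$ is a component. It follows that there are generic sheaves $E$ for which $E^{\vee\vee}/E$ has an embedded point.
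\end{enumerate}

\section{Components of the Hilbert scheme formed by singular integral curves}\label{sec5}

We use Hironaka's determinacy theorem \cite{Hi}, see also \cite{CS}, in the following form. Let $I\subset\CC[[x,y,z]]$ define a reduced curve germ. Then there is an integer $\nu$ such that every reduced curve germ whose ideal $I'$ satisfies $I'+\mm^\nu=I+\mm^\nu$ is formally isomorphic to it.

\begin{Teo}\label{curves}
For every singular reduced curve germ in $(\CC^3,0)$ there is an irreducible component of the Hilbert scheme of $\PP$ whose generic curve is integral and has exactly one singular point, formally isomorphic to this germ.
\end{Teo}

\begin{proof}
Let $\Phi$ be a minimal $(a+1)\times a$ Hilbert--Burch matrix of the germ, which we place at a rational point $p\in\PP$. Let $\nu$ be as above.

1) \emph{The sheaf.} Let $\Psi$ be a general $(a+2)\times a$ matrix of forms of large degree which is congruent modulo $\mm_p^\nu$ to $\Phi$ with a zero row appended. Put $F=\coker\Psi$.

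Call a stalk \emph{mild} if it is free, or is the cokernel of a map $\cO\to3\cO$ two of whose entries have independent differentials. By Bertini's theorem, $F$ has finitely many singular points, and all its stalks except $F_p$ are mild. Apply the construction of Section \ref{sec3} with $G=F$ and $\Sigma=\Sing(F)$. We get a sheaf $F'$ with property (P) and with finitely many singular points.

We claim that all stalks of $F'$ except $F'_p$ are mild. On $\Sigma$ they are the stalks of $F$. The curve $Z$ is smooth outside $\Sigma$, and the surfaces $\{f_i=0\}$ are smooth at its general points. So outside $\Sigma$ and the curves $D_\Pi$, the singular points of $Y$ are nodes and vertices of tripods.

Where $\cI_Y=(y_1,y_2)$, the stalk of $F'$ is the cokernel of a column with entries $y_1,y_2,\xi$. It is mild at smooth points of $Y$. It is free at the nodes, since the general section $\xi$ does not vanish there. It is mild along $D_\Pi$, since $Y$ lies on a smooth surface there and $\xi|_{D_\Pi}$ has simple zeros.

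At a vertex we have $\cI_Y=(yz,xz,xy)$, with syzygies $(x,-y,0)$ and $(0,y,-z)$. For $\xi=(\xi_1,\xi_2)$ general, the stalk of $F'$ is the cokernel of the column $(\xi_2x,\,-(\xi_1+\xi_2)y,\,\xi_1z)$, which is mild. This proves the claim.

2) \emph{The curve.} For $m\gg0$ a general section $v$ of $F'(m)$ gives an exact triple
\begin{equation}\label{C}
0\longrightarrow\cO\overset{v}{\longrightarrow}F'(m)\longrightarrow\cI_C(t+2m)\longrightarrow0 .
\end{equation}
The curve $C$ is smooth where $F'$ is locally free. At a mild singular point it is cut out by two general combinations of the three entries, so it is smooth there too.

For $m\gg0$, the triples $(v,q,q')$ with $q\ne q'$ outside $\Sing(F')$ and $v(q)=v(q')=0$ form a vector bundle over an irreducible variety. Hence the general curve $C$ is irreducible, and so it is integral.

At $p$ we have $F'_p\simeq\coker\Psi$, and the last coordinate of $v$ is a unit. Eliminating the last generator presents $\cI_{C,p}$ by a matrix congruent to $\Phi$ modulo $\mm_p^\nu$. By the Hilbert--Burch theorem, $\cI_{C,p}$ is generated by the maximal minors of this matrix. So $C$ has the required singularity at $p$.

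3) \emph{The generic curve.} As in the proof of Theorem \ref{main}, choose a deformation $\cC$ of $C$ such that $\cC_K$ lies over the generic point of a component of the Hilbert scheme over $\mathbb{Q}$. We have
$$
\Ext^2(\cI_C(t+2m),\cO)\simeq H^1(F'(m-4))^\vee=0 ,
$$
so (\ref{C}) lifts to $R$ by (\ref{lift}). Its middle term is $\cF(m)$ for a deformation $\cF$ of $F'$.

By (P), after an adjustment we have $\cF_p\simeq(F_R)_p$. We may assume that this isomorphism reduces to the one used in step 2. The last coordinate of the lifted section is then a unit. So the ideal of $\cC$ is generated at $p$ by the maximal minors of a matrix congruent to $\rho(\Phi)$ modulo the $\nu$-th power of the ideal of $p_R$.

Let $\kk$ be the field generated by the coefficients of $\Phi$ modulo $\mm_p^\nu$. Our data on the generic fibre are defined over a finitely generated subfield of $K$ containing $\rho(\kk)$. Embed this subfield in $\CC$ by a map inverse to $\rho$ on $\rho(\kk)$. We obtain a generic curve $C^*$. It is integral, since this condition is open, and by determinacy it has a singular point of the required type.

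The curves $C$ and $C^*$ have the same arithmetic genus, and the geometric genus does not increase under specialization. So the total $\delta$-invariant of $C^*$ is at most that of $C$. Therefore $C^*$ has no other singular point.
\end{proof}

\end{document}
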